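\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\hookrightarrow_{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\nei}[2]{\mathcal{N}_{#2}(#1)}
\newcommand{\HE}{{\rm HE}_2}
\newcommand{\res}{{\rm res}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\Cay}{{\rm Cay}}

\begin{document}

\title[Virtually free subgroups detect second bounded cohomology]{A short proof that virtually free hyperbolically embedded subgroups detect second bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short deterministic proof of a theorem of Hartnick and Sisto: every non-zero class in the second bounded cohomology of an acylindrically hyperbolic group survives on some hyperbolically embedded subgroup which is virtually free of rank two. Two explicit sequences of words take the place of the random walks in the original proof, and two applications of the cocycle identity take the place of the probabilistic estimates. The acylindrical generating set can be prescribed, and the group need not be finitely generated.
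\end{abstract}

\maketitle

\section{Introduction}

Since the early days of bounded cohomology \cite{Brooks, Gromov}, negative curvature has been a rich source of classes in degree two. The space $H^2_b(G;\R)$ is now known to be infinite-dimensional for every acylindrically hyperbolic group $G$, in particular for non-elementary hyperbolic groups and most mapping class groups \cite{EF, BF, HO, Osin}. It is much harder to say something about \emph{all} of its elements. One way to do so is to compare $G$ with subgroups which are better understood, such as virtually free ones. For a collection $\mathcal S$ of subgroups of $G$, ordered by inclusion, this amounts to studying the map
\[
\res_{\mathcal S}\colon H^2_b(G;\R)\to \varprojlim_{H\in\mathcal S} H^2_b(H;\R), \qquad \alpha\mapsto(\alpha|_H)_{H\in\mathcal S},
\]
and its analogue for $EH^2_b(G;\R):=\ker\big(H^2_b(G;\R)\to H^2(G;\R)\big)$.

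The hyperbolically embedded subgroups of Dahmani, Guirardel and Osin \cite{DGO} are well suited to this comparison, because exact classes extend from them \cite{HO}.

\begin{thm}[Hull--Osin]
Let $H$ be hyperbolically embedded in $G$. Then every class in $EH^2_b(H;\R)$ is the restriction of a class in $EH^2_b(G;\R)$.
\end{thm}

In the opposite direction, Frigerio, Pozzetti and Sisto \cite{FPS} showed that a finite hyperbolically embedded family of virtually free subgroups of infinite index does not suffice to detect all classes. Hartnick and Sisto \cite[Theorems 1.3 and 4.3]{HS} then proved that infinitely many such subgroups do. Let $\HE(G)$ be the set of hyperbolically embedded subgroups of $G$ which contain a free group of rank two with finite index. For an acylindrical generating set $Y$, let $\HE(G,Y)\subset\HE(G)$ consist of those which are hyperbolically embedded with respect to $Y$ (see Subsection \ref{SecSetting}).

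\begin{thm}[Hartnick--Sisto]\label{ThmMain}
Suppose that $Y$ is an acylindrical generating set of an acylindrically hyperbolic group $G$, and that $\mathcal S$ is a collection of subgroups with $\HE(G,Y)\subset\mathcal S$. Then restriction defines injections
\[
H^2_b(G;\R)\to \varprojlim_{H\in\mathcal S} H^2_b(H;\R)
\quad\text{and}\quad
EH^2_b(G;\R)\to \varprojlim_{H\in\mathcal S} EH^2_b(H;\R).
\]
In particular, this is the case whenever $\HE(G)\subset\mathcal S$.
\end{thm}

The only earlier proof we know of is the one in \cite{HS}. It represents a non-zero class by Bouarich's canonical cocycle \cite{Bouarich} and shows that, with probability bounded away from zero, this cocycle does not vanish on the triangle spanned by the identity and two independent random walks. It then invokes the theorem of Maher and Sisto \cite{MS} that random subgroups are free and virtually hyperbolically embedded, which in turn rests on drift, shadow and matching estimates for random walks. The purpose of this note is to prove Theorem \ref{ThmMain} without any of these ingredients. There are two steps.

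The first step is a criterion which is valid in every group (Proposition \ref{PropCriterion}): $\res_{\mathcal S}$ is injective as soon as there are sequences $(x_n)$ and $(y_n)$ in $G$ such that
\begin{equation}\label{Star}\tag{$\ast$}
\begin{gathered}
\text{for all $g,h\in G$, the elements $gx_n$ and $hy_n$ lie in}\\
\text{a common member of $\mathcal S$ for all but finitely many $n$.}
\end{gathered}
\end{equation}
Rather than searching for a triangle on which a non-trivial cocycle is non-zero, we start from a cocycle $c$ which vanishes on the members of $\mathcal S$ and write down a primitive. Any cluster point of the functions $g\mapsto c(e,g,x_n)$ is one.

The second step (Proposition \ref{PropWords}) is to verify \eqref{Star} for $\mathcal S=\HE(G,Y)$ and
\[
x_n=a_1^na_2^na_3^n,\qquad y_n=a_4^na_5^na_6^n,
\]
where $a_1,\dots,a_6$ are suitable loxodromic elements. Apart from textbook properties of quasi-geodesics, this uses only standard facts about virtually \emph{cyclic} subgroups, which are stated in Lemma \ref{LemmaLines}. Neither step restricts the cardinality of $G$. By contrast, the random walks in \cite{HS} require a finite generating set, and the journal version of that paper is stated for finitely generated groups.

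Several of the ideas come from earlier work. Passing to a cocycle which vanishes pointwise on subgroups, and evaluating it on a tetrahedron with two generic vertices, are taken from \cite{HS} (see Lemma 3.4 there). Coning off a bounded cocycle from a generic point is a familiar device, see for instance \cite[Proposition 3.2]{MN}, and the use of a second generic point to gain invariance is in the spirit of double ergodicity \cite{BM}. Our words, and the strategy of matching consecutive cosets along two nearby paths, are modelled on the construction of one virtually free hyperbolically embedded subgroup in \cite[proof of Theorem 6.14]{DGO}. What we add is the criterion \eqref{Star}, together with a direct proof that this construction tolerates arbitrary prefixes $g$ and $h$.

Section \ref{SecCocycles} contains the first step. Section \ref{SecWords} contains the second step and ends with the proof of Theorem \ref{ThmMain}.

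\section{Bounded $2$-cocycles which vanish on subgroups}\label{SecCocycles}

In this section $G$ is an arbitrary group and $\mathcal S$ is a collection of subgroups of $G$.

\subsection{Conventions on bounded cohomology}
We work with homogeneous cochains, as in \cite{Frigerio}. A \emph{bounded $2$-cocycle} is a bounded function $c\colon G^3\to\R$ which is invariant under the diagonal left action of $G$ and satisfies
\begin{equation}\label{Cocycle}
c(g_0,g_1,g_2)=c(g_1,g_2,g_3)-c(g_0,g_2,g_3)+c(g_0,g_1,g_3).
\end{equation}
The space $H^2_b(G;\R)$ is the space of bounded $2$-cocycles modulo those of the form
\[
df(g_0,g_1,g_2):=f(g_1^{-1}g_2)-f(g_0^{-1}g_2)+f(g_0^{-1}g_1),\qquad f\in\ell^\infty(G).
\]
Taking suprema in the identity $2f(g)=df(e,g,g^2)+f(g^2)$ yields the classical estimate (cf.\ \cite{MM})
\begin{equation}\label{Norm}
\|f\|_\infty\leq\|df\|_\infty\qquad\text{for all } f\in\ell^\infty(G).
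\end{equation}

\subsection{A criterion for injectivity}
By \eqref{Norm}, bounded primitives are unique and uniformly bounded, so they can be glued.

\begin{lemma}\label{LemmaGlue}
Every class in the kernel of $\res_{\mathcal S}$ is represented by a bounded $2$-cocycle which vanishes on $H^3$ for all $H\in\mathcal S$.
\end{lemma}

\begin{proof}
Take any representative $c$, and for $H\in\mathcal S$ write $c|_{H^3}=df_H$ with $f_H\in\ell^\infty(H)$. Applied in $H$, the estimate \eqref{Norm} gives $\|f_H\|_\infty\leq\|c\|_\infty$. Applied to $f_H-f_{H'}$ in $H\cap H'$, it shows that $f_H$ and $f_{H'}$ agree there. So the $f_H$ have a common extension $f\in\ell^\infty(G)$, and $c-df$ is as required.
\end{proof}

\begin{prop}\label{PropCriterion}
If there are sequences $(x_n)$ and $(y_n)$ in $G$ which satisfy \eqref{Star}, then $\res_{\mathcal S}$ is injective on $H^2_b(G;\R)$.
\end{prop}

\begin{proof}
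Represent a class in the kernel by a cocycle $c$ as in Lemma \ref{LemmaGlue}, and put $f_n(g):=c(e,g,x_n)$. For $g,h\in G$, invariance and \eqref{Cocycle} give
\[
f_n(g^{-1}h)=c(g,h,gx_n)=c(h,gx_n,y_n)-c(g,gx_n,y_n)+c(g,h,y_n).
\]
The first two values on the right are $c(e,h^{-1}gx_n,h^{-1}y_n)$ and $c(e,x_n,g^{-1}y_n)$. By \eqref{Star} both vanish for large $n$, and then $f_n(g^{-1}h)=c(g,h,y_n)$. Using \eqref{Cocycle} once more, we find that for each triple $(g_0,g_1,g_2)$ and all large $n$,
\[
df_n(g_0,g_1,g_2)=c(g_1,g_2,y_n)-c(g_0,g_2,y_n)+c(g_0,g_1,y_n)=c(g_0,g_1,g_2).
\]
Thus any cluster point $f$ of $(f_n)$ in the compact space $[-\|c\|_\infty,\|c\|_\infty]^G$ satisfies $df=c$.
\end{proof}

\section{Explicit words in acylindrically hyperbolic groups}\label{SecWords}

\subsection{Setting and choice of the words}\label{SecSetting}
For a possibly infinite generating set $Y$ of $G$, let $d_Y$ be the word metric and let $\nei{A}{r}$ be the closed $r$-neighborhood of $A\subset G$. One calls $Y$ an \emph{acylindrical generating set} if $\Cay(G,Y)$ is hyperbolic and $G$ acts on it acylindrically and non-elementarily. The groups which have such a generating set are the \emph{acylindrically hyperbolic} ones \cite{Osin}. We fix such a pair $(G,Y)$ and use the same description of hyperbolic embeddings as \cite{HS}. By \cite[Theorem 3.9]{AMS} it agrees with the definition in \cite{DGO}.

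\begin{defn}
A subgroup $H<G$ with finite generating set $S$ is \emph{hyperbolically embedded with respect to $Y$}, written $H\h(G,Y)$, if it is
\begin{enumerate}
\item \emph{quasi-isometrically embedded}: on $H$, the word metric $d_S$ is bounded above by an affine function of $d_Y$; and
\item \emph{geometrically separated}: for each $\e>0$, the $d_Y$-diameter of $H\cap\nei{tH}{\e}$ is bounded uniformly over $t\in G\setminus H$.
\end{enumerate}
\end{defn}

An element $a\in G$ is \emph{loxodromic} if $k\mapsto a^k$ is a quasi-isometric embedding of $\mathbb Z$ into $(G,d_Y)$. Acylindricity enters our proof only through the following known facts.

\begin{lemma}[Dahmani--Guirardel--Osin, Hull]\label{LemmaLines}
There are a finite normal subgroup $K$ of $G$ and loxodromic elements $a_1,\dots,a_6$ such that the subgroups $E_i:=\langle a_i\rangle K$ have the following properties.
\begin{enumerate}[(i)]
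\item $E_i\cap E_j=K$ for $i\neq j$.
\item Call the left cosets of $E_1,\dots,E_6$ \emph{lines}. For every $r\geq0$ there is $R(r)$ such that $\diam(C\cap\nei{C'}{r})\leq R(r)$ for any two distinct lines $C$ and $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the maximal finite normal subgroup of $G$. By \cite[Lemma 5.6]{Hull} (cf.\ \cite[Lemma 6.18]{DGO}) there are arbitrarily many pairwise non-commensurable loxodromic elements $a_i$ such that the maximal virtually cyclic subgroup containing $a_i$ is $\langle a_i\rangle\times K$. For $i\neq j$, non-commensurability implies that $E_i\cap E_j$ is finite, whence (i). The maximal virtually cyclic subgroups of finitely many pairwise non-commensurable loxodromic elements form a hyperbolically embedded family in $(G,Y)$ by \cite[Lemma 3.17]{Hull} (cf.\ \cite[Theorem 6.8]{DGO}), and (ii) is the geometric separation of this family \cite[Theorem 3.9]{AMS}.
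\end{proof}

We fix $K$ and $a_1,\dots,a_6$ as in the lemma. Since the subgroups $E_i$ are distinct, each line is a left coset of exactly one of them. Our goal is the following statement.

\begin{prop}\label{PropWords}
Let $g,h\in G$. For all sufficiently large $n$, the elements
\[
x:=g\,a_1^na_2^na_3^n\quad\text{and}\quad y:=h\,a_4^na_5^na_6^n
\]
freely generate a free group $F$, and $FK\h(G,Y)$.
\end{prop}

The reason for geometric separation is that a path labelled by $x$ turns from a coset of $E_1$ into a coset of $E_2$, and that these two lines determine the turning point up to $K$.

\subsection{Quasi-geodesics}
By a path we mean an edge path. It is a \emph{$\lambda$-quasi-geodesic}, where $\lambda\geq1$, if every subpath with endpoints $u,v$ has length at most $\lambda d_Y(u,v)+\lambda$. We need three standard properties of hyperbolic graphs.
\begin{enumerate}
\item[(Q1)] If the two tails of a bi-infinite path are quasi-geodesic rays at infinite Hausdorff distance from each other, then the path is a quasi-geodesic.
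\item[(Q2)] For every $\lambda_0$ there are $L$ and $\lambda$ such that a path is a $\lambda$-quasi-geodesic whenever its subpaths of length at most $L$ are $\lambda_0$-quasi-geodesics.
\item[(Q3)] For every $\lambda$ there is $r$ such that the following holds for all $s\geq0$. If $p$ and $q$ are $\lambda$-quasi-geodesics whose corresponding endpoints are at most $s$ apart, then each vertex of $p$ at distance more than $s+r$ from both ends of $p$ is within $r$ of a vertex of $q$.
\end{enumerate}
Property (Q1) holds because the two rays converge to different boundary points, so that the Gromov products of points of one with points of the other are bounded. Property (Q2) is the local-to-global principle \cite[Chapitre 3]{CDP}. Property (Q3) follows from the Morse lemma \cite[III.H.1.7]{BH} and the slimness of geodesic quadrilaterals.

\subsection{Proof of Proposition \ref{PropWords}}
Adding finitely many elements to $Y$ changes $d_Y$ by a bi-Lipschitz equivalence. This affects neither hyperbolicity, nor Lemma \ref{LemmaLines}, nor the conclusion of the proposition. We may thus assume that $Y$ contains $g,h,a_1,\dots,a_6$ and $K$, the identity labelling loops.

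Spelling out a non-empty reduced word in $x^{\pm1},y^{\pm1}$ from any initial vertex produces a path, which we call \emph{standard}. Each letter of the word contributes a \emph{block} of length $3n+1$. Each block consists of three \emph{syllables}, whose labels are, up to inversion, among
\[
ga_1^n,\quad a_2^n,\quad a_3^n,\quad ha_4^n,\quad a_5^n,\quad a_6^n.
\]
We say that these syllables have \emph{type} $1,\dots,6$ respectively. In a syllable of type $i$, the endpoints of all $a_i$-edges lie in one coset of $E_i$. We call it the \emph{line of the syllable}; every vertex of the syllable is within $1$ of it. The blocks $x,x^{-1},y,y^{-1}$ begin with the four distinct types $1,3,4,6$, so adjacent syllables of a standard path always have different types.

\medskip
\noindent\emph{Step 1: Standard paths are uniform quasi-geodesics.}
The label of a subpath of length at most $n$ of a standard path is a subword of one of the bi-infinite words
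\[
\cdots aaa\;w\;bbb\cdots,\qquad a=a_i^{\pm1},\quad b=a_j^{\pm1},\quad i\neq j,
\]
where $w$ is a word of length at most $2$ in $g^{\pm1},h^{\pm1}$. These words form a finite list which does not depend on $n$. The two tails of each of them label quasi-geodesic rays in distinct lines, and by Lemma \ref{LemmaLines}(ii) these rays are at infinite Hausdorff distance. So by (Q1) all words on the list label $\lambda_0$-quasi-geodesics for some $\lambda_0$. By (Q2) there are $L$ and $\lambda$, independent of $n$, such that for $n\geq L$ all standard paths are $\lambda$-quasi-geodesics.

Let $r$ be given by (Q3), and choose an integer $m\geq1$ such that $d_Y(e,a_i^k)>R(r+1)$ for all $i$ and all $k\geq m$. From now on we fix any
\begin{equation}\label{ChoiceN}
n\geq\max\{L,\ \lambda(4m+2r+1)\}.
\end{equation}
If $u\in G$ is represented by a reduced word of length $\ell\geq1$ in $x^{\pm1},y^{\pm1}$, then $3n\ell\leq\lambda d_Y(e,u)+\lambda$, and so $d_Y(e,u)\geq\ell$. Hence $F=\langle x,y\rangle$ is free on $x,y$ and quasi-isometrically embedded. Its finite index overgroup $H:=FK$ is then quasi-isometrically embedded as well.

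\medskip
\noindent\emph{Step 2: $H$ is geometrically separated.}
Let $\e>0$, put $s:=\e+2$, and suppose that $t\in G$ satisfies
\[
\diam(H\cap\nei{tH}{\e})>2(s+r+3n+3).
\]
We show that $t\in H$. Since $H\subset\nei{F}{1}$ and $tH\subset\nei{tF}{1}$, there are two points of $F$ which are more than $2(s+r+3n+2)$ apart and which are within $s$ of two points of $tF$. Join the first pair by a standard path $p$ and the second pair by a standard path $q$. Some vertex of $p$ is at distance more than $s+r+3n+1$ from both ends of $p$. Choose a block of $p$ containing it. By (Q3), all vertices of this block are within $r$ of vertices of $q$.

We assume that the block is labelled $x^{\pm1}$; for $y^{\pm1}$ one uses $h,a_4,a_5$ in place of $g,a_1,a_2$. Up to orientation the block runs from some $u\in F$ to $ux$, and its syllables of types $1$ and $2$ meet at $v:=uga_1^n$. The five vertices
\begin{equation}\label{Five}
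va_1^{-2m},\quad va_1^{-m},\quad v,\quad va_2^{m},\quad va_2^{2m}
\end{equation}
of the block are within $r$ of five vertices of $q$, and the latter are pairwise at most $4m+2r$ apart. By \eqref{ChoiceN} they lie on a subpath of $q$ of length at most $n$, hence on two adjacent syllables of $q$. If $C$ and $C'$ are the lines of these syllables, then all points in \eqref{Five} belong to $\nei{C}{r+1}\cup\nei{C'}{r+1}$.

The first three points in \eqref{Five} lie in $vE_1$ and are pairwise more than $R(r+1)$ apart. Two of them belong to the same one of the two neighborhoods, so Lemma \ref{LemmaLines}(ii) forces $vE_1\in\{C,C'\}$. In the same way, the last three points show that $vE_2\in\{C,C'\}$.

Thus our two adjacent syllables of $q$ have types $1$ and $2$. Since type $2$ occurs only in the middle of a block, they belong to a single block. Up to orientation it runs from $tu'$ to $tu'x$ for some $u'\in F$, and the lines of the two syllables are $v'E_1$ and $v'E_2$, where $v':=tu'ga_1^n$. Therefore $vE_1=v'E_1$ and $vE_2=v'E_2$, that is,
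\[
v^{-1}v'\in E_1\cap E_2=K.
\]
As $K$ is normal, $tu'u^{-1}=v'v^{-1}\in K$, and so $t\in KF=H$.\qed

\subsection{Proof of Theorem \ref{ThmMain}}
Let $x_n:=a_1^na_2^na_3^n$ and $y_n:=a_4^na_5^na_6^n$. For any $g,h\in G$ and all large $n$, Proposition \ref{PropWords} gives
\[
\langle gx_n,hy_n\rangle K\in\HE(G,Y)\subset\mathcal S.
\]
So \eqref{Star} holds, and by Proposition \ref{PropCriterion} the map $\res_{\mathcal S}$ is injective on $H^2_b(G;\R)$. It is then also injective on the subspace $EH^2_b(G;\R)$, whose elements restrict to exact classes by naturality of the comparison map.\qed

\end{document}
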